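\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{\textbf{Question}}
\numberwithin{equation}{section}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ACF}{\mathrm{ACF}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{Strongly minimal sets in pure groups of Morley rank two}
\author{Claude}
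\date{Autonomous unpublished manuscript}

\begin{abstract}
Mekler's theorem has an analogue in finite Morley rank. Every countable theory of finite Morley rank with the definable multiplicity property is interpretable in a pure, uncountably categorical, nilpotent group of Morley rank $2$. If the theory is strongly minimal, one of its models can be defined on the center of the group.
\end{abstract}

\maketitle

\section{Introduction}
How much model theory can be found in a \emph{pure} group, one that carries no structure besides its multiplication? For groups of finite Morley rank, this reads as follows.

\begin{question}\label{Q:main}
Which structures of finite Morley rank can be interpreted in a pure group of finite Morley rank? In particular, are the pure nilpotent groups of finite Morley rank as complicated as strongly minimal sets in general?
\end{question}

Without the bound on the rank, the answer is due to Mekler \cite{Mek}: every structure in a finite language is interpretable in a pure group of nilpotency class $2$ and odd prime exponent lying in the same stability class. His construction is now known to preserve many other properties \cite{BPT}. It does not preserve finite rank, since the Mekler group of an infinite graph has arbitrarily large finite burden \cite{BPT}.

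If the group may carry extra structure, then Hrushovski's fusion \cite{Hr92} and its extensions by Hasson \cite{Has} and Ziegler \cite{Zie} apply to all \emph{good} theories. These are the countable complete theories of finite positive Morley rank with the definable multiplicity property (DMP), meaning that Morley rank and degree are definable in families. There the given structure is put on a group by new predicates, and it is lost when they are dropped.

As for pure groups, Nesin \cite{Nes} expected the nilpotent $p$-groups of finite Morley rank to be unclassifiable, and noted that rank $2$ is already out of reach. Non-algebraic examples were later provided by Baudisch's group \cite{Bau}, which interprets no infinite field, and by the red fields of Baudisch, Martin-Pizarro and Ziegler \cite{Red}. These realize particular geometries. We know of no earlier construction that places a prescribed structure inside a pure group of finite rank.

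We show that every good theory occurs, and that rank $2$ is enough.

\begin{theorem}[Propositions \ref{P:center} and \ref{P:categorical}]\label{T:main}
Let $p$ be a prime and let $T_0$ be a good theory. There are an algebraically closed field $K$ of characteristic $p$ and a subgroup $G\leq \mathrm{UT}_3(K)$ such that:
\begin{enumerate}
\item $(G,\cdot)$ is connected, uncountably categorical and of Morley rank $2$. It has nilpotency class $2$ and exponent $p$ (exponent $4$ if $p=2$).
\item $(G,\cdot)$ interprets a model of $T_0$. If $T_0$ is strongly minimal, this model can be taken to be definable with universe $Z(G)$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The rank is optimal. A pure group of Morley rank $1$ is abelian-by-finite, hence interpretable in a module, and so it interprets no infinite field.
\item Some hypothesis beyond finite rank is needed. Groups of finite Morley rank do not have the finite cover property \cite{PoiSG}, so they cannot interpret an equivalence relation with arbitrarily large finite classes. We do not claim that the DMP is the weakest possible hypothesis. The language of $T_0$ may be infinite.
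\item Taking $T_0=\ACF_0$ gives a locally finite $p$-group of Morley rank $2$ whose center is the universe of a definable field of characteristic $0$.
\item Taking for $T_0$ the theory of the successor function on $\mathbb{N}$, and extending that function by the identity outside $Z(G)$, gives a definable injection $G\to G$ which is not onto. Thus Ax's surjectivity theorem fails for pure linear groups of Morley rank $2$.
\end{enumerate}
\end{remark}

The group consists of the unitriangular matrices whose superdiagonal lies in an additive subgroup $R\leq K^2$. We build $R$ by a Hrushovski collapse \cite{Hr93} over an expansion $T$ of $\ACF_p$, so that it meets every curve in a finite set. The new point is to let the size of this set depend on the $T$-type of the coefficients of the curve. All of $T$ can then be recovered from $(K,+,\cdot,R)$ by counting, and $(K,+,\cdot,R)$ can be recovered from commutators.

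The predimension is a variant of Poizat's \cite{PoiCube}. The collapse follows the pattern of \cite{FVS,Red}, with translation-invariant sets of points in place of difference sequences. We prove it in full, since we need control over the codes. The bounding function of a collapse was used to store information by Andrews \cite{And}, in computable model theory.

For background on stability see \cite{TZ}. Definitions and interpretations may use parameters, except where we write ``$\emptyset$-definable''.

\section{Predimension and Codes}
We begin by moving $T_0$ into a field.

\begin{fact}[{\cite[Theorem 1.1]{Zie}; \cite{Hr92} for strongly minimal theories}]\label{F:fusion}
Let $T_1,T_2$ be good theories in disjoint languages, of the same Morley rank and degree. They have a common good expansion in which every set definable in $T_1$ or in $T_2$ keeps its Morley rank and degree.
\end{fact}

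The following is essentially Hasson's theorem \cite{Has}.

\begin{corollary}\label{C:reduction}
Every good theory $T_0$ is interpretable in a good strongly minimal expansion $T$ of $\ACF_p$. If $T_0$ is strongly minimal, $T$ can be chosen to expand $T_0$.
\end{corollary}
\begin{proof}
As $\ACF_p$ is good \cite{Hr92}, the second statement is a case of Fact \ref{F:fusion}. Now let $T_0$ have rank $N$ and degree $e$. Fuse it with the theory of $\{1,\dots,e\}\times D^N$, with the structure induced from a pure infinite set $D$. In the fusion the diagonal $\Delta\subseteq\{1\}\times D^N$ is still strongly minimal, and the universe is in definable bijection with $\{1,\dots,e\}\times\Delta^N$. So the structure induced on $\Delta$ is good, strongly minimal and interprets $T_0$. Apply the second statement to it.
\end{proof}

Fix such a $T$ and a monster model $\CC$. Algebraically closed subsets of $\CC$ are infinite, hence models. The theory $T$ eliminates imaginaries and $\exists^\infty$. Unless we say otherwise, the Morley rank $\rk$, algebraic closure, independence and elementary maps refer to $T$. A definable set is \emph{based on} $A$ if it is definable over $\acl(A)$.

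Let $V=\CC^2$, regarded as an $\Fp$-vector space. A \emph{space} is a small $\Fp$-subspace of $V$, and $\gen{A}$ is the span of all vectors occurring in $A$. Model-theoretic notions apply to vectors through their coordinates. If $M$ is a space and $M+\gen{A}$ has finite dimension over $M$, put
\[\delta(A/M)=\rk(A/M)-\dim_{\Fp}\bigl((M+\gen{A})/M\bigr),\qquad \delta(A)=\delta(A/0).\]
Then $\delta$ is additive in towers, adding one vector raises it by at most $1$, and it is submodular: $\delta(A/M)\leq\delta(A/A\cap M)$ for spaces $A$.

A subspace $M\subseteq N$ is \emph{strong}, written $M\leqslant N$, if $\delta(A/M)\geq 0$ for all finite $A\subseteq N$. By submodularity this relation is transitive. If $0\leqslant N$, then every finite subset of $N$ lies in a finite strong subspace: among the finite subspaces containing it, take one with least $\delta$.

An extension $M\subseteq N$ is \emph{free} if $N=M+\gen{a}$ for a vector $a$ with $\rk(a/M)=2$. It is \emph{primitive} if it has finite positive dimension, $\delta(N/M)=0$, and $\delta(A/M)>0$ whenever $M\subsetneq A\subsetneq N$. Every strong extension $M\leqslant N$ of finite dimension is a tower of free and primitive extensions, with each term strong in $N$. Indeed, if some $M\subsetneq A\subseteq N$ has $\delta(A/M)=0$, a minimal such $A$ serves as the first step. Otherwise $M+\gen{a}$ does, for any $a\in N\setminus M$.

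\begin{definition}
A definable set $X\subseteq V^n$, $n\geq1$, is \emph{critical} if it has rank $n$ and degree $1$, and for every $r\times n$ matrix $H$ over $\Fp$ of rank $r$, with $0<r<n$, all fibers of $H:X\to V^r$ have rank less than $n-r$. Two critical sets are \emph{equivalent} if they have the same generic type.
\end{definition}

\begin{lemma}\label{L:critical}
Let $M$ be a space.
\begin{enumerate}
\item Let $X\subseteq V^n$ be critical and based on $M$, and let $e\in X\setminus M^n$. If $e$ is not generic over $M$, then $\delta(e/M)<0$. If it is generic, then its entries are linearly independent over $M$ and $M+\gen{e}$ is primitive over $M$.
\item If in addition $e\in N^n$ and $M\leqslant N$, then $e$ is generic over $M$ and $M+\gen{e}\leqslant N$.
\item A basis $e$ of a primitive extension of $M$ is generic over $M$ in some critical set based on $M$.
\end{enumerate}
\end{lemma}
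\begin{proof}
(1) Let $n-r$ be the dimension of $M+\gen{e}$ over $M$, so that $r<n$. If $r>0$, then $He\in M^r$ for some $H$ of rank $r$, whence $\rk(e/M)<n-r$. If $r=0$, then $\delta(e/M)=\rk(e/M)-n$. This proves everything except primitivity. For that, let $e$ be generic and let $H$ have rank $r$ with $0<r<n$. Then $\rk(He/M)=n-\rk(e/M,He)>r$.

(2) We have $\delta(e/M)\geq 0$, so by (1) $e$ is generic and $\delta(e/M)=0$. Now use additivity.

(3) If $e$ has length $n$, then $\rk(e/M)=n$, and $\rk(e/M,He)<n-r$ for each of the finitely many relevant $H$. By definability of rank, $e$ lies in an $M$-definable set all of whose $H$-fibers have rank less than $n-r$. Intersect these sets with a set of rank $n$ and degree $1$ which is based on $M$ and contains $e$.
\end{proof}

The \emph{affine maps} $x\mapsto Hx+t$, with $H\in\mathrm{GL}_n(\Fp)$ and $t\in V^n$, take critical sets to critical sets.

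\begin{definition}
A \emph{code} is a nonempty $\emptyset$-definable family $(X_b)_{b\in B}$ of critical subsets of $V^n$, with $B\subseteq\CC^s$, which is closed under affine maps and in which $X_b$ and $X_{b'}$ are inequivalent for $b\neq b'$.
\end{definition}

An automorphism fixing the generic type of $X_b$ fixes $b$. Hence $X_b$ is based on $A$ whenever its generic type does not fork over $A$.

\begin{lemma}\label{L:normalize}
Let $\mathcal{Y}$ be a nonempty $\emptyset$-definable family of critical subsets of $V^n$, closed under affine maps. Then some code represents exactly the same equivalence classes as $\mathcal{Y}$.
\end{lemma}
\begin{proof}
Parametrize $\mathcal{Y}$ injectively as $(Y_q)_{q\in Q}$. Equivalence is $\emptyset$-definable on $Q$. Write $Q_c$ for the class with canonical parameter $c$, and $\pi_c$ for the common generic type of its members. The global type $\pi_c$ is $c$-invariant, so it is the unique nonforking extension of $\pi_c|c$. Put
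\[X_c=\bigl\{x\in V^n:\ \rk\{q\in Q_c: x\in Y_q\}=\rk Q_c\bigr\}.\]
Each $x\in X_c$ lies in $Y_q$ for some $q\in Q_c$ independent from $x$ over $c$. Therefore $\rk(x/c,Hx)<n-r$ for all relevant $H$, and $\rk(x/c)\leq n$, with equality only if $x\models\pi_c|c$. Conversely, if $q$ is generic in $Q_c$ and $x\models\pi_c|cq$, then $q$ is independent from $x$ over $c$, so $x\in X_c$. Thus $X_c$ is critical with generic type $\pi_c$. Affine maps act on $Q$ by definable bijections, which preserve rank, so they permute the sets $X_c$.
\end{proof}

We now introduce the codes that will store the relations of $T$. For $a\in\CC^d$ let
\[f_a(x)=x^{p^{d+1}}+a_dx^{p^d}+\dots+a_1x^p+x,\]
and let $\Gamma_a\subseteq V$ be the graph of $f_a$. It is a strongly minimal subgroup of $V$, so it is critical with $n=1$. Its images under affine maps are its cosets, that is, the graphs of the polynomials $f_a+t$. Graphs of distinct polynomials have finite intersection. So for every nonempty $\emptyset$-definable $E\subseteq\CC^d$ we have a code
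\[\gamma(E)=\bigl(\Gamma_a+(0,t)\bigr)_{a\in E,\ t\in\CC}.\]

\begin{proposition}\label{P:codes}
There is a sequence of codes $\alpha_1,\alpha_2,\dots$ such that:
\begin{enumerate}
\item Every critical set is equivalent to a member of $\alpha_j$ for exactly one $j$.
\item For every $\emptyset$-definable $D$ with $\emptyset\neq D\subsetneq\CC^r$ there are $d\geq r$ and $j$ such that $\alpha_j=\gamma(E)$ and $\alpha_{j+1}=\gamma(\CC^d\setminus E)$, where $E=D\times\CC^{d-r}$.
\end{enumerate}
\end{proposition}
\begin{proof}
List the relations in (2) as $D_1,D_2,\dots$, and the families as in Lemma \ref{L:normalize} as $\mathcal{Y}_1,\mathcal{Y}_2,\dots$. By the DMP, being critical is a definable condition on parameters, so every critical set belongs to some $\mathcal{Y}_i$.

At stage $i$, finitely many codes have been chosen. For those with $n=1$, there is a common bound on the finite fibers of their members over the second coordinate. Since $f_a$ is separable and additive, all fibers of $\Gamma_a$ over the second coordinate have $p^{d+1}$ points. Hence for large $d$ no coset of any $\Gamma_a$, $a\in\CC^d$, is equivalent to a member of a chosen code. For such a $d$, append the two codes that (2) requires for $D_i$.

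Next, delete from $\mathcal{Y}_i$ all sets equivalent to a member of a code chosen so far. What remains is $\emptyset$-definable and closed under affine maps. If it is nonempty, append the code given by Lemma \ref{L:normalize}.
\end{proof}

Fix such a sequence, and call the members of the $\alpha_j$ \emph{coded sets}. A critical set $C$ which is a coset of a subgroup $\Sigma$ is itself coded. To see this, let $X$ be the coded set equivalent to $C$. For $t\in\Sigma$ the set $X+t$ is equivalent to $C$ as well, so $X+t=X$. Thus $X$ is a union of cosets of $\Sigma$, and having degree $1$ it equals $C$.

Write $n_j$ and $s_j$ for the numbers $n$ and $s$ belonging to $\alpha_j$, and put $m_j=s_j+1$.

\begin{definition}
An \emph{$\alpha_j$-set} is a finite subset $S$ of a member $X$ of $\alpha_j$ such that no other member of $\alpha_j$ contains $m_j$ points of $S$.
\end{definition}

In this situation $X$ is definable over any $m_j$ points of $S$. Translates of $\alpha_j$-sets are $\alpha_j$-sets, and for each size the notion is first-order.

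\begin{lemma}\label{L:generic points}
Finitely many independent generic points of a member $X_b$ of $\alpha_j$ form an $\alpha_j$-set.
\end{lemma}
\begin{proof}
If $m_j$ of them lie in $X_{b'}$ with $b'\neq b$, then computing their rank over $b$ gives $m_jn_j\leq\rk(b')+m_j(n_j-1)$. This contradicts $\rk(b')\leq s_j<m_j$.
\end{proof}

\section{Collapsing}

In this section we bound the sizes of $\alpha_j$-sets and show that amalgamation survives. Choose integers $\mu_1,\mu_2,\dots$ with
\begin{equation}\label{E:mu}
\mu_j\geq m_j\,p^{\,n_j(2m_jn_j^2+j)}\qquad\text{and}\qquad \mu_{j+1}\geq p^{\,2s_j+\mu_j+1}.
\end{equation}
An $\alpha_j$-set is \emph{large} if it has more than $\mu_j$ points. Let $\KK$ be the class of spaces $M$ such that $0\leqslant M$ and, for every $j$, $M^{n_j}$ contains no large $\alpha_j$-set. It contains $0$ and is closed under subspaces, unions of chains and automorphisms of $\CC$.

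\begin{lemma}\label{L:large}
Let $S$ be a large $\alpha_j$-set lying in the member $X$ of $\alpha_j$, and let $M$ be a space.
\begin{enumerate}
\item If $M+\gen{S}$ has dimension at most $2m_jn_j^2+j$ over $M$, then $X-e$ is based on $M$ for some $e\in S$.
\item If $M\leqslant M+\gen{S}$, then either the conclusion of (1) holds, or there is a space $M\subseteq A\subseteq M+\gen{S}$ such that $X$ is based on $A$ and some point of $S$ is generic in $X$ over $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $m=m_j$ and $n=n_j$.

(1) By \eqref{E:mu}, some $m$ points of $S$ are congruent modulo $M^n$. If $e$ is one of them, then $S-e$ has $m$ points in $M^n$.

(2) Start with the space $A$ spanned by $M$ and $m$ points of $S$. Then $X$ is based on $A$ and $\delta(A/M)\leq mn$. As long as some point of $S$ lies outside $A^n$, add it to $A$. If none of the added points is generic over the current $A$, each of them lowers $\delta(A/M)$ by Lemma \ref{L:critical}. There are then at most $mn$ steps, so the dimension in (1) is at most $mn+mn^2$.
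\end{proof}

\begin{proposition}\label{P:amalgam}
Let $M\leqslant M'$ and $M\leqslant N$ be in $\KK$. Suppose that $N$ is free or primitive over $M$, and independent from $M'$ over $M$. Then $M'$ and $N$ are strong in $P=M'+N$. If $P\notin\KK$, then some elementary map fixes $M$ pointwise and takes $N$ onto a strong subspace of $M'$.
\end{proposition}
\begin{proof}
A vector in $M'\cap N$ is algebraic over $M$, so it lies in $M$ because $M\leqslant N$. Thus $M'\cap N=M$. The spaces between $M'$ and $P$ are the $M'+A$ with $M\subseteq A\subseteq N$, and independence gives $\delta(A/M')=\delta(A/M)$. Hence $M'\leqslant P$, and in the same way $N\leqslant P$. In particular $0\leqslant P$.

Assume that $P\notin\KK$. Then $P^n$ contains a large $\alpha_j$-set $S$, where $n=n_j$. Let $X$ be the member of $\alpha_j$ containing it. We are free to translate $S$ and $X$ by elements of $P^n$.

\begin{claim}
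Suppose that $X$ is based on a space $A$ with $M'\subseteq A\subseteq P$, and that $u+v$ is generic in $X$ over $A$, where $u\in M'^n$ and $v\in N^n$. Then $X-u$ is based on $A\cap N$. The same holds with $M'$ and $N$ interchanged.
\end{claim}
\begin{proof}
Since $A=M'+(A\cap N)$, the tuple $v$ is independent from $A$ over $A\cap N$. It is generic over $A$ in the coded set $X-u$, which is based on $A$. So the generic type of $X-u$ does not fork over $A\cap N$.
\end{proof}

By Lemma \ref{L:large}(2), applied over $M'$, and the claim, we may assume that $X$ is based on $M'$ or on $N$. In the first case, $S\not\subseteq M'^n$ because $M'\in\KK$. So some point of $S$ is generic over $M'$ by Lemma \ref{L:critical}(2), and the claim with $A=M'$ yields a translate of $X$ based on $M$. The second case is symmetric. We may therefore assume that $X$ is based on $M$. If $X$ is a coset of a subgroup, we translate once more by a point of $S$, so that $0\in X$. The resulting set is $X-X$, which is still based on $M$.

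Pick a point $u+v\in S\setminus M'^n$, with $u\in M'^n$ and $v\in N^n$, and put $Y=X-u$. The point is generic over $M'$. So $v$ is generic in $Y$ over $M'$, and $Y$ is based on $M$ by the claim. As $\delta(v/M)=0$, the extension $N$ must be primitive with basis $v$. It is now enough to find a point
\[y\in (Y\cap M'^n)\setminus M^n.\]
Indeed, by Lemma \ref{L:critical}(2) such a point has the same type as $v$ over $M$, and $M+\gen{y}\leqslant M'$.

Since $N\in\KK$, there is $e\in(S-u)\setminus N^n$. Write $e=Hv+w$, where $H$ is an $n\times n$ matrix over $\Fp$ and $w\in M'^n$. Then $w\notin M^n$. If $H=0$, take $y=w$. Otherwise $e\notin M'^n$, so $e$ is generic in $Y$ over $M'$, and $H$ is invertible by Lemma \ref{L:critical}(1). The coded sets $Y$ and $HY+w$ are based on $M'$ and share the generic point $e$. Hence
\[HY+w=Y.\]

Let $\Sigma=\{t\in V^n:Y+t=Y\}$ and $W=\{t\in V^n:HY+t=Y\}$. Then $W$ is a coset of $\Sigma$, is based on $M$, and contains $w$. Choose $t_0\in W$ and $y_0\in Y$ with coordinates in the model $\acl(M)$. We have $W\subseteq Y+t_0-y_0$, and the latter set is critical and based on $M$. By Lemma \ref{L:critical}(2), $\rk(w/M)=n$, and so $\rk\Sigma=n$. As $Y$ has degree $1$ and is a union of cosets of $\Sigma$, it is a single coset.

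Consequently $X$ is a coset too, and we have arranged that $0\in X$. So $-u\in Y$, and then $w-Hu\in HY+w=Y$. These two points lie in $M'^n$. They do not both lie in $M^n$, since $w\notin M^n$. One of them is the required $y$.
\end{proof}

Call $R\in\KK$ \emph{rich} if for all finite $A\leqslant R$ and all finite $B\in\KK$ with $A\leqslant B$, some elementary map fixes $A$ pointwise and takes $B$ onto a strong subspace of $R$. It suffices to check this when $B$ is free or primitive over $A$.

\begin{corollary}\label{C:rich}
Rich spaces exist.
\end{corollary}
\begin{proof}
Build a chain $0=R_0\leqslant R_1\leqslant\cdots$ of finite spaces in $\KK$. Given $A\leqslant R_i$ and a free or primitive extension $B\in\KK$ of $A$, apply Proposition \ref{P:amalgam} to a copy of $B$ independent from $R_i$ over $A$. There are only countably many types over a finite set, so all such tasks can be carried out in $\omega$ steps. The union of the chain is rich.
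\end{proof}

\section{Counting}

Here we axiomatize rich spaces and recover $T$ from the numbers $|\Gamma_a\cap R|$. We consider pairs $(K,R)$, where $K\prec\CC$ and $R\subseteq K^2$, in the language of $T$ with a binary predicate for $R$.

\begin{lemma}\label{L:obstruction}
Suppose that $R\in\KK$. Let $X\subseteq V^n$ be a member of $\alpha_i$ based on $K$, and let $a$ be generic in $X$ over $K$. Then $0\leqslant R+\gen{a}$. If $S\subseteq(R+\gen{a})^{n_j}$ is a large $\alpha_j$-set and $n\leq j+2$, then $j=i$ and
\[S-e\subseteq HX+r\]
for some $e\in S$, $H\in\mathrm{GL}_n(\Fp)$ and $r\in R^n$.
\end{lemma}
\begin{proof}
By Lemma \ref{L:critical}, $a$ is a basis of a primitive extension of the space $K^2$. Replacing $K^2$ by $R$ does not change the dimensions of subspaces of $\gen{a}$ and does not lower their ranks. Hence $R\leqslant R+\gen{a}$, which gives the first statement.

By Lemma \ref{L:large}(1), some $S-e$ with $e\in S$ lies in a member $Y$ of $\alpha_j$ based on $R$, hence on $K$. As $R\in\KK$, the set $S-e$ contains a point $Ha+r$ with $H\neq0$ and $r\in R^{n_j}$. By Lemma \ref{L:critical}, this point is generic in $Y$ over $K$ and is a basis of a primitive extension of $K^2$. That extension lies inside $K^2+\gen{a}$, so the two are equal and $H$ is invertible. Thus the coded sets $Y$ and $HX+r$ are equivalent. It follows that $j=i$ and $Y=HX+r$.
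\end{proof}

Let $T^\mu$ express the following.
\begin{enumerate}
\item[(A1)] $K\models T$ and $R\in\KK$.
\item[(A2)] If $X$ is a coded set based on $K$ and $a$ is generic in $X$ over $K$, then $R+\gen{a}\notin\KK$.
\item[(A3)] For each $n$, the following partial type is finitely satisfiable: $x_1,\dots,x_n\in R$, and $\delta(A)\geq n$ for every finite space $A\subseteq R$ containing all the $x_i$.
\end{enumerate}
These conditions are first-order. For (A1) and (A3), note that a space of dimension $l$ has $\delta<n$ exactly when a basis of it lies in some $\emptyset$-definable set of rank less than $l+n$. For (A2), let $X$ range over $\alpha_i$. By Lemma \ref{L:obstruction}, only large $\alpha_j$-sets with $j=i$ or $j<n_i$ can occur. So (A2) says that for one of these finitely many $j$ there are matrices $H_0,\dots,H_{\mu_j}$ over $\Fp$ and $r_0,\dots,r_{\mu_j}\in R^{n_j}$ such that
\[\{x\in X:\text{ the points $H_lx+r_l$ are distinct and form an $\alpha_j$-set}\}\]
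has rank $n_i$.

\begin{lemma}\label{L:axioms}
The theory $T^\mu$ is consistent, and $R$ is rich in every $\omega$-saturated model $(K,R)$.
\end{lemma}
\begin{proof}
Let $R$ be rich and $K=\acl(R)$. Then (A1) is clear. Free extensions of spaces in $\KK$ stay in $\KK$: otherwise, by Lemmas \ref{L:large}(1) and \ref{L:critical}, a translate of a large set would give a primitive extension inside a free one. So richness gives (A3).

Suppose that (A2) fails for $X$ and $a$, and choose a finite $A_0\leqslant R$ on which $X$ is based. For every finite $A$ with $A_0\subseteq A\leqslant R$ we have $A\leqslant A+\gen{a}\in\KK$. By richness, $R$ contains a tuple which is generic over $A$ in an $A_0$-conjugate of $X$. There are finitely many such conjugates. Iterating, we find infinitely many independent generic points of one of them in $R$, contrary to Lemma \ref{L:generic points}. Hence $(K,R)\models T^\mu$.

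Now let $(K,R)\models T^\mu$ be $\omega$-saturated, and let $A\leqslant R$ be finite. Suppose that $B=A+\gen{a}\in\KK$ is primitive over $A$ with basis $a$. We may take $a$ independent from $K$ over $A$. By Lemma \ref{L:critical}(3) and Proposition \ref{P:codes}(1), $a$ is generic over $K$ in a coded set based on $A$. So $R+B\notin\KK$ by (A2), and Proposition \ref{P:amalgam} provides the required map.

For the free extension of $A$, realize the type in (A3) with $n>\delta(A)$. Suppose that each $x_i$ lies in a finite space $A\subseteq A_i\subseteq R$ with $\delta(A_i/A)=0$. Submodularity then gives $\delta(A_1+\dots+A_n)=\delta(A)<n$, which is impossible. So for some $i$, every finite subspace of $R$ containing $A$ and $x_i$ has positive $\delta$ over $A$. Then $A+\gen{x_i}$ is free over $A$ and strong in $R$.
\end{proof}

The next lemma supplies the two estimates on which the coding rests.

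\begin{lemma}\label{L:count}
Let $(K,R)\models T^\mu$, let $X$ be a member of $\alpha_j$ based on $K$, and put $n=n_j$.
\begin{enumerate}
\item If $n\leq2$, then $X\cap R^n\neq\emptyset$. If in addition $X$ is a subgroup, then $|X\cap R^n|>\mu_j/p^{n^2}$.
\item Every affine line of $K^2$ meets $R$.
\item The set $X\cap R^n$ is finite. If $n=1$, it has at most $p^{2s_j+\mu_j}$ points.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $a$ be generic in $X$ over $K$. By (A2) and Lemma \ref{L:obstruction}, there is a large $\alpha_j$-set $S\subseteq(R+\gen{a})^n$ with $0\in S-e\subseteq HX+r$. Thus $-H^{-1}r\in X\cap R^n$. If $X$ is a subgroup, then $HX+r=HX$, so the group $X\cap(R+\gen{a})^n$ contains $H^{-1}(S-e)$ and has more than $\mu_j$ elements. Its subgroup $X\cap R^n$ has index at most $p^{n^2}$.

(2) A line is a critical coset, hence coded, and (1) applies.

(3) Write $X=X_b$. By (2), the entries of $b$ are the first coordinates of $s_j$ vectors in $R$. Let $A$ be their span, so that $X$ is based on $A$ and $\delta(A)\leq s_j$. As long as some point of $X\cap R^n$ lies outside $A^n$, add it to $A$. By Lemma \ref{L:critical}, a point which is generic over the current $A$ leaves $\delta(A)$ unchanged, and any other point lowers it. There are at most $\mu_j$ steps of the first kind by Lemma \ref{L:generic points}, and at most $s_j$ of the second since $0\leqslant R$. We end with $X\cap R^n\subseteq A^n$ and $\dim A\leq s_j+n(s_j+\mu_j)$.
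\end{proof}

\begin{proposition}\label{P:field}
Let $(K,R)\models T^\mu$ be $\omega$-saturated.
\begin{enumerate}
\item Both $R$ and $K$ are strongly minimal in $(K,R)$.
\item Every $\emptyset$-definable relation of $T$ is $\emptyset$-definable in the reduct $(K,+,\cdot,R)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) If $A\leqslant R$, then $R\cap\acl(A)^2=A$. So a $T$-elementary bijection between finite strong subspaces of $R$ induces an isomorphism between the substructures of $(K,R)$ that they generate. Every element of $K$ is a coordinate of a vector in $R$, and $R$ is rich. Hence these maps form a back-and-forth system, and they are elementary in $(K,R)$.

Fix a finite $A\leqslant R$ and let $a\in R$. Suppose first that $a$ lies in a finite space $A\subseteq B\subseteq R$ with $\delta(B/A)=0$. Then $B$ is reached from $A$ by a tower of primitive extensions. Each step is generated by a point of $X\cap R^n$, for a coded set $X$ based on the previous step. By Lemma \ref{L:count}(3), $a$ is algebraic over $A$ in $(K,R)$. If there is no such $B$, then $A+\gen{a}$ is free over $A$ and strong in $R$. By the previous paragraph, all such $a$ have the same type over $A$ in $(K,R)$.

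Thus $R$ has at most one non-algebraic type over $A$. Every finite subset of $K$ is definable over some such $A$, and $R$ projects onto the infinite set $K$. Hence $R$ is strongly minimal, and so is its image $K$.

(2) Let $D$ be such a relation, which we may assume is neither empty nor full. Take $d$, $E$ and $j$ as in Proposition \ref{P:codes}(2), and let $a\in K^d$. If $a\in E$, then $\Gamma_a$ is a member of $\alpha_j$, so $|\Gamma_a\cap R|\leq p^{2s_j+\mu_j}$. If $a\notin E$, then $\Gamma_a$ is a member of $\alpha_{j+1}$, so Lemma \ref{L:count}(1) and \eqref{E:mu} give $|\Gamma_a\cap R|>\mu_{j+1}/p\geq p^{2s_j+\mu_j}$. Therefore
\[a\in E\iff \bigl|\{x\in K:(x,f_a(x))\in R\}\bigr|\leq p^{2s_j+\mu_j}.\]
The right-hand side is a formula in $+$, $\cdot$ and $R$, and $D$ is a projection of $E$.
\end{proof}

\section{Passing to the Group}

It remains to find $(K,+,\cdot,R)$ inside a pure group. Fix an $\omega$-saturated model $(K,R)$ of $T^\mu$, and let
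\[G=\left\{\begin{pmatrix}1&x&z\\0&1&y\\0&0&1\end{pmatrix}:\ (x,y)\in R,\ z\in K\right\}.\]
We write its elements as $(v,z)$ with $v=(x,y)$. The commutator of $(v,z)$ and $(v',z')$ is $(0,\omega(v,v'))$, where
\[\omega\bigl((x,y),(x',y')\bigr)=xy'-x'y.\]
By Lemma \ref{L:count}(2), the map $\omega(v,\cdot):R\to K$ is onto whenever $v\neq0$. Hence $Z(G)=\{0\}\times K$, and $G$ has nilpotency class $2$. Being a non-abelian subgroup of $\mathrm{UT}_3(K)$, it has exponent $p$ for odd $p$ and exponent $4$ for $p=2$.

We identify $Z(G)$ with $(K,+)$ and $G/Z(G)$ with $(R,+)$. Both groups, and the map $\omega:R\times R\to K$, are then interpretable in $(G,\cdot)$.

\begin{lemma}\label{L:product}
For $\lambda,x,y\in K$, we have $y=\lambda x$ if and only if there are $u,v,r,r'\in R$ with
\[\omega(u,v)=0,\quad \omega(u,r)=1,\quad \omega(v,r)=\lambda,\quad \omega(u,r')=x,\quad \omega(v,r')=y.\]
\end{lemma}
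\begin{proof}
Given such vectors, the second equation shows that $u\neq0$. The first shows that $v$ is a scalar multiple of $u$, and the third that $v=\lambda u$. So $y=\lambda x$.

For the converse it suffices to find $0\neq u\in R$ with $v=\lambda u\in R$, since $r$ and $r'$ then exist by surjectivity of $\omega(u,\cdot)$. If $\lambda\in\Fp$, any nonzero $u\in R$ will do. Otherwise consider the subgroup $X=\{(u,\lambda u):u\in V\}$ of $V^2$, which has rank $2$ and degree $1$. For $(h_1,h_2)\in\Fp^2\setminus\{0\}$, the map $u\mapsto(h_1+h_2\lambda)u$ is injective. So $X$ is critical, and it is a member of some $\alpha_j$. By Lemma \ref{L:count}(1) and \eqref{E:mu}, $|X\cap R^2|>\mu_j/p^4\geq1$.
\end{proof}

\begin{proposition}\label{P:center}
The model $K$ of $T$ is definable in $(G,\cdot)$, with universe $Z(G)$.
\end{proposition}
\begin{proof}
By Lemma \ref{L:product}, the field structure on $Z(G)$ is definable. Choose $e_1,e_2\in R$ with $\omega(e_1,e_2)=1$, and let $\theta(v)=(\omega(v,e_2),\omega(e_1,v))$. The set $\theta(R)\subseteq Z(G)^2$ is definable using commutators. As $\theta$ is a $K$-linear automorphism of $K^2$, its inverse is definable in the field. So $R$ is definable as a subset of $Z(G)^2$. Now apply Proposition \ref{P:field}(2).
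\end{proof}

\begin{proposition}\label{P:categorical}
The group $(G,\cdot)$ is connected, uncountably categorical and of Morley rank $2$.
\end{proposition}
\begin{proof}
The group is definable on the set $R\times K$ in the strongly minimal structure $(K,R)$. So it is $\omega$-stable of Morley rank at most $2$, and both $Z=Z(G)$ and $G/Z$ are strongly minimal in it. The rank is exactly $2$, as $Z$ is infinite and has infinite index. A definable subgroup of finite index contains $Z$ and maps onto $G/Z$, so $G$ is connected.

By the Baldwin--Lachlan theorem \cite{BL}, it remains to exclude Vaughtian pairs. Let $G_1\prec G_2$ be distinct models of the theory of $G$, and say that a $G_1$-interpretable set \emph{grows} if it has new points in $G_2$. At least one of $Z$ and $G/Z$ grows. For non-central $g\in G_1$, the map $[g,\cdot]$ induces a surjective homomorphism $G/Z\to Z$, whose kernel is finite by strong minimality. Hence both $Z$ and $G/Z$ grow. An infinite $G_1$-definable subset of the group either has cofinite image in $G/Z$, or contains a cofinite subset of a coset $hZ$ with $h\in G_1$. In either case it grows.
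\end{proof}

Theorem \ref{T:main} follows by applying these two propositions to the theory $T$ of Corollary \ref{C:reduction}.

\begin{question}
Is every countable strongly minimal theory, with or without the DMP, interpretable in a pure group of finite Morley rank?
\end{question}

\end{document}
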